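# Branched Willmore spheres: an optimal extension of the Lamm–Nguyen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamm and Nguyen proved that a branched Willmore sphere in $\mathbb R^3$ with at most three singular points, counted with multiplicity, is a Möbius image of a minimal surface. We prove the same conclusion for any number of singular points of any multiplicities, provided that the map is smooth in polar coordinates at all but three of them. We then show that three cannot be replaced by four, even in the original theorem. Finally, we construct branched Willmore spheres all of whose residues vanish but whose energy is not a multiple of $4\pi$. Thus "true" branched Willmore spheres need not be conformally minimal.

## 1. Introduction

Following [LN], a *branched Willmore immersion* of a closed Riemann surface $\Sigma$ is a continuous map $f:\Sigma\to\mathbb R^3$ with finite area and $\int|A|^2d\mu<\infty$ which, off a finite set $S$, is a smooth conformal immersion satisfying
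$$\mathcal E(f):=\Delta H+2H(H^2-K)=0 .$$
Each $p\in S$ has a multiplicity $m\ge1$: in a conformal coordinate $z$ centred at $p$, we have $|f-f(p)|\asymp|z|^m$ and $|df|\asymp|z|^{m-1}$. The sum of these multiplicities is denoted $|D|$, and $W(f)=\int H^2d\mu$.

We call $f$ *conformally minimal* if an inversion takes it to a complete branched minimal immersion of finite total curvature, possibly flat. In that case $W(f)\in4\pi\mathbb N$.

### Previous results

- Bryant [Br] proved that Willmore spheres with $S=\emptyset$ are conformally minimal, using a holomorphic quartic differential $Q\,dz^4$.
- Lamm and Nguyen [LN] extended this to $|D|\le3$. As noted in [MR2], their argument covers three singular points of arbitrary multiplicities.
- Michelat and Rivière [MR1, MR2] treated spheres that arise as weak limits or bubbles of smooth Willmore immersions. Their local criterion for holomorphy of $Q$ uses the two residues of [KS, BR]. It requires the first residue to vanish if $m\le3$, and the second residue, the pole order of $H$, to be at most $m-2$ if $m\ge2$. Surfaces whose first residues vanish are called *true*.
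- Martino's preprint [Ma] states conformal minimality for spheres that satisfy the divergence form of the equation distributionally across $S$. This forces all first residues to vanish, so it excludes the inverted catenoid, for example. We do not use this preprint.
- In the opposite direction, Chen and Li [CL] minimized $W$ among spheres through five prescribed points. They obtained singular Willmore spheres with energy slightly above $4\pi$.

### New results

**Definition.** The map $f$ is *logarithm-free* at $p$ if, in a conformal coordinate centred at $p$, the map $(r,\theta)\mapsto f(re^{i\theta})$ is $C^\infty$ up to $r=0$.

This does not depend on the coordinate, and it is weaker than smoothness at $p$. It holds for the inverted Enneper surface, whose second residue has the maximal value $m-1$. It fails for the inverted catenoid, because of a term $r^2\log r$.

**Theorem A.** *Let $f:\Sigma\to\mathbb R^3$ be a branched Willmore immersion.*

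1. *Bryant's quartic is holomorphic at every point where $f$ is logarithm-free.*
2. *If $\Sigma=S^2$ and $f$ is logarithm-free at all but at most three points, then $f$ is conformally minimal and $W(f)\in4\pi\mathbb N$.*
3. *If $\Sigma=S^2$, then $f$ is logarithm-free everywhere if and only if it is the inversion of a complete branched minimal surface of finite total curvature with zero flux at every end.*

The number of singular points and their multiplicities are unrestricted, and nothing is assumed at the three exceptional points. The number three is optimal, both here and in [LN]:

**Theorem B.** *There is $\varepsilon_0>0$ such that every number in $(4\pi,4\pi+\varepsilon_0)$ is the energy of a $C^1$-embedded branched Willmore sphere with exactly four singular points, each of multiplicity one. These spheres are not conformally minimal.*

The regularity hypothesis in Theorem A cannot be replaced by the vanishing of residues:

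**Theorem C.** *There is a constant $C$ such that, for every sufficiently large integer $k$, there is a branched Willmore sphere $f_k$ with $4k+2$ branch points and the following properties.*

1. *At every branch point, the residues of all ten conservation laws of the Möbius group vanish. In particular $f_k$ is true.*
2. *For some integer $N_k$ we have $0<W(f_k)-4\pi N_k\le C/k<4\pi$.*

*Hence $f_k$ is not conformally minimal, and its quartic has poles.*

So the classification of [MR1] does not extend to all true Willmore spheres. Likewise, the distributional hypothesis of [Ma] cannot be weakened to, or read as, the vanishing of residues. We do not claim that $f_k$ satisfies that hypothesis for test fields that are non-constant near $S$.

## 2. Preliminaries

Write $\mathbb R^{4,1}=\mathbb Re_0\oplus\mathbb R^3\oplus\mathbb Re_\infty$, where $e_0,e_\infty$ are null, orthogonal to $\mathbb R^3$, and $\langle e_0,e_\infty\rangle=-1$. For an immersion $f$ with unit normal $\nu$, put
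$$X=e_0+f+\tfrac12|f|^2e_\infty,\qquad Y=HX+\nu+(f\cdot\nu)e_\infty .$$
The *conformal Gauss map* $Y$ is Möbius equivariant up to sign and satisfies
$$\langle Y,Y\rangle=1,\qquad dY=X\,dH-dX\circ A^\circ, \tag{2.1}$$
where $A^\circ$ is the trace-free shape operator.

Let the metric be $E|dz|^2$ and let $\varphi=2f_{zz}\cdot\nu$. If $f$ is Willmore, then
$$\langle Y_z,Y_z\rangle=0,\qquad Y_{z\bar z}=-UY,\qquad U:=\langle Y_z,Y_{\bar z}\rangle=\frac{|\varphi|^2}{2E}, \tag{2.2}$$
and
$$Q:=\langle Y_{zz},Y_{zz}\rangle=\varphi H_{zz}-EH_z(\varphi/E)_z+\tfrac14\varphi^2H^2 \tag{2.3}$$
is holomorphic [Br; LN, Appendix A].

We use three facts from [LN, §§2–3].

- **(F1)** At a singular point, $Q\,dz^4$ has at most a double pole.
- **(F2)** If $Q\equiv0$, then $f$ is conformally minimal.
- **(F3)** Let $f$ be a complete branched immersion of finite total curvature, with ends of multiplicities $m_i$. Its inversion $\tilde f$ about a point off the surface is a compact branched immersion with $W(\tilde f)=W(f)+4\pi\sum m_i$.

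By (2.2), the form $Y\wedge *dY$ is closed. This expresses the conservation laws of the Möbius group; see [Mq]. At a puncture $p$ define
$$\operatorname{Res}_pf=\oint Y\wedge\partial_nY\,d\ell\ \in\Lambda^2\mathbb R^{4,1},$$
where the loop surrounds $p$ and the conormal $n$ points away from $p$. This residue is Möbius equivariant, and the residues on a closed surface sum to zero. Its component in $e_0\wedge\mathbb R^3$ is
$$\oint\big(H^2\partial_nf+H\partial_n\nu-(\partial_nH)\nu\big)\,d\ell,$$
which is the first residue up to a constant factor.

## 3. Proof of Theorem A

We study the associated family of flat connections [Po, Uh] formally at the singular point. A Killing field argument, in the spirit of [BFPP], shows that the family is formally trivial. This triviality is incompatible with a pole of $Q$.

Let $f$ be logarithm-free at $z=0$, with multiplicity $m$ and $f(0)=0$. We may assume $Q\not\equiv0$.

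### Step 1. The expansion of $Y$

In this step, $O(r^j)$ means $r^j$ times a function that is smooth in $(r,\theta)$ up to $r=0$.

We have $f=O(r^m)$, and $r^{2-2m}E$ is smooth and positive up to $r=0$. Hence $\nu$ is smooth in $(r,\theta)$. Finite total curvature gives $\iint|\nu_\theta|^2r^{-1}dr\,d\theta<\infty$, so $\nu=\nu_*+O(r)$ for a constant vector $\nu_*$. It follows that $H=O(r^{1-m})$. From $f_r\cdot\nu=0$ we also get $f\cdot\nu=O(r^{m+1})$. Therefore
$$Y=\nu_*+\big(O(r^{1-m}),\,O(r),\,O(r^{1+m})\big)\in\mathbb Re_0\oplus\mathbb R^3\oplus\mathbb Re_\infty .$$

From now on we replace functions by their formal expansions in $r$. This preserves differential identities.

Give the five coordinates the weights $(\omega_i)=(-m,0,0,0,m)$. A vector has *degree* $d$ if its components have the form $r^{d+\omega_i}a_i(\theta)$. A matrix has *degree* $d$ if its entries have the form $r^{d+\omega_i-\omega_j}a_{ij}(\theta)$. Degrees add under products and inner products, and $Y=\nu_*+\sum_{d\ge1}Y_d$ with $Y_d$ of degree $d$.

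The operators $\mathcal D=z\partial_z$ and $\bar{\mathcal D}=\bar z\partial_{\bar z}$ act on $r^ne^{ij\theta}$ with eigenvalues $(n+j)/2$ and $(n-j)/2$. The equation
$$\mathcal D\bar{\mathcal D}Y=-\langle\mathcal DY,\bar{\mathcal D}Y\rangle Y$$
expresses $\mathcal D\bar{\mathcal D}Y_d$ through terms of $Y$ of lower degree. Since $4\mathcal D\bar{\mathcal D}(r^na)=r^n(a''+n^2a)$, induction shows that all coefficients of $Y$ are trigonometric polynomials.

So the components of $Y$ lie in the integral domain $\mathcal R=\mathbb C[e^{\pm i\theta}]((r))$. Let $\mathbb K$ be its field of fractions. We have $Q\ne0$ in $\mathbb K$. Also $U\ne0$ in $\mathbb K$: otherwise $\varphi$ would vanish to infinite order, and by (2.3) so would $Q$.

### Step 2. Normal forms

Define matrices $\Omega,\bar\Omega$ by
$$\Omega V=\langle V,Y\rangle\mathcal DY-\langle V,\mathcal DY\rangle Y,\qquad \bar\Omega V=\langle V,Y\rangle\bar{\mathcal D}Y-\langle V,\bar{\mathcal D}Y\rangle Y .$$
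They contain only terms of positive degree. Since $Y$ is harmonic, the operators
$$\nabla=\mathcal D+(\lambda^{-1}-1)\Omega,\qquad\bar\nabla=\bar{\mathcal D}+(\lambda-1)\bar\Omega$$
commute.

Let $\mathfrak M$ be the algebra of series $\sum_{d\ge0}M_d$, where $M_d$ is a matrix of degree $d$ with coefficients in $\mathbb C[e^{\pm i\theta},\lambda^{\pm1}]$. Let $\mathfrak M^+$ and $\mathfrak M^-$ be the subalgebras with only non-negative, respectively non-positive, powers of $\lambda$. A *gauge* is a series with $M_0=I$. Gauges are invertible.

**(a)** *There is a gauge $G\in\mathfrak M$ with*
$$G^{-1}\nabla G=\mathcal D+N,\qquad G^{-1}\bar\nabla G=\bar{\mathcal D}+N',$$
*where $N,N'$ are commuting nilpotent matrices independent of $r$ and $\theta$.*

Suppose the two operators have been brought to the form $\mathcal D+B$, $\bar{\mathcal D}+B'$, with $B,B'$ constant in degrees below $d$. Since they commute, $\mathcal DB'_d-\bar{\mathcal D}B_d$ is constant. On a non-constant monomial, the eigenvalues of $\mathcal D$ and $\bar{\mathcal D}$ are not both zero. So the non-constant part of $(B_d,B_d')$ equals $(\mathcal DM_d,\bar{\mathcal D}M_d)$ for some $M_d$, and the gauge $I-M_d$ removes it.

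The product of these gauges converges degree by degree. A constant matrix of positive degree is strictly triangular with respect to the weights, so $N$ and $N'$ are nilpotent. They commute because the operators do.

**(b)** *There are gauges $G_\pm\in\mathfrak M^\pm$ and matrices $B_\pm\in\mathfrak M^\pm$ with*
$$G_-^{-1}\nabla G_-=\mathcal D+B_-,\qquad G_+^{-1}\bar\nabla G_+=\bar{\mathcal D}+B_+,$$
$$GNG^{-1}=G_-B_-G_-^{-1},\qquad GN'G^{-1}=G_+B_+G_+^{-1}. \tag{3.1}$$

The coefficient of $\nabla$ lies in $\mathfrak M^-$. Removing, degree by degree, its part in the image of $\mathcal D$ gives $G_-$ and $B_-$, with $B_-$ of positive degree and $\mathcal DB_-=0$.

The gauge $Z=G_-^{-1}G$ satisfies $\mathcal DZ=ZN-B_-Z$. If $\mathcal DZ_j=0$ for $j<d$, then $\mathcal DZ_d$ lies in both the kernel and the image of the diagonal operator $\mathcal D$, so it vanishes. Hence $ZN=B_-Z$, which is the first identity in (3.1). The argument for $\bar\nabla$ is the same.

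### Step 3. The leading term in $\lambda$

Let $\mathcal V\subset\mathbb K^5$ be the orthogonal complement of $Y,Y_z,Y_{\bar z}$, with basis $n_1,n_2$. It is a complement because $U\neq0$. Put $\nabla_z=z^{-1}\nabla$. By (2.2), for $n\in\mathcal V$,
$$\begin{aligned}
\nabla_zY&=\lambda^{-1}Y_z, &\qquad \nabla_zY_z&=(U_z/U)Y_z+(Y_{zz})^{\mathcal V},\\
\nabla_zn&=(n_z)^{\mathcal V}-U^{-1}\langle n,Y_{zz}\rangle Y_{\bar z}, & \nabla_zY_{\bar z}&=-\lambda^{-1}UY .
\end{aligned}$$
Set $\lambda=\kappa^{-2}$ and use the basis
$$Y,\quad\kappa Y_z,\quad n_1,\quad n_2,\quad\kappa^{-1}Y_{\bar z}. \tag{3.2}$$
In this basis
$$\nabla_z=\partial_z+\kappa C+C_0, \tag{3.3}$$
with $C,C_0$ independent of $\kappa$. The matrix $C$ acts by
$$Y\mapsto\kappa Y_z\mapsto(Y_{zz})^{\mathcal V}\mapsto-(Q/U)\,\kappa^{-1}Y_{\bar z}\mapsto QY,$$
and it kills the line in $\mathcal V$ orthogonal to $Y_{zz}$. Its characteristic polynomial is therefore $t(t^4-Q)$, which has five distinct roots.

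### Step 4. $N=N'=0$

The matrix $\mathcal N=GN'G^{-1}$ is nilpotent and commutes with $\nabla$. By (3.1) it lies in $\mathfrak M^+$, so we may regard its entries as elements of $\mathbb K[[\lambda]]$. In the basis (3.2) it is a Laurent series in $\kappa^{-1}$ satisfying
$$\partial_z\mathcal N+[\kappa C+C_0,\mathcal N]=0 .$$
If $\mathcal N\neq0$, the coefficient of its highest power of $\kappa$ is a non-zero nilpotent matrix commuting with $C$. This is impossible, since $C$ has distinct eigenvalues. Hence $N'=0$.

Exchanging $(z,\lambda)$ with $(\bar z,\lambda^{-1})$ gives $N=0$.

### Step 5. $Q$ has no pole

By (3.1), $B_+=0$. At $\lambda=0$ we have $\bar\nabla Y=0$. So the vector
$$V=G_+\,(G_+|_{\lambda=0})^{-1}\,Y=Y+O(\lambda)$$
satisfies $\bar\nabla V=0$.

Consequently $G^{-1}V$ is killed by $\bar{\mathcal D}$. It has only terms of non-negative degree, so $z^mG^{-1}V$ is a power series in $z$ alone. For every $j\ge1$, the series
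$$\big\langle\nabla_z^{4j}(z^mV),Y\big\rangle=\big\langle G\,\partial_z^{4j}(z^mG^{-1}V),Y\big\rangle$$
therefore contains only powers $r^n$ with $n\ge-3m$.

On the other hand, $V=Y+O(\kappa^{-1})$ in the basis (3.2). By (3.3) and $C^4Y=QY$, the coefficient of $\kappa^{4j}=\lambda^{-2j}$ on the left is $z^mQ^j$. Thus $m+j\operatorname{ord}_0Q\ge-3m$ for all $j$, and $\operatorname{ord}_0Q\ge0$. This proves (1).

### Proof of (2) and (3)

By (1) and (F1), the poles of $Q\,dz^4$ have total order at most $6$. A non-zero meromorphic quartic differential on $S^2$ has degree $-8$. So $Q\equiv0$, and (F2) and (F3) give (2).

For (3), we may now assume in both directions that $\tilde f=f/|f|^2$ is minimal, after a translation. Finite branch points of $\tilde f$ are real-analytic. At an end of multiplicity $m$,
$$\tilde f=\operatorname{Re}(\text{meromorphic})+c\log r,$$
where $c$ is a non-zero multiple of the flux. So $r^m\tilde f$ is smooth in $(r,\theta)$ exactly when the flux vanishes. The maps $r^m\tilde f$ and $r^{-m}f$ are bounded away from $0$ and $\infty$ and are inversions of each other. Hence one is smooth in $(r,\theta)$ exactly when the other is. ∎

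## 4. Weighted spaces

Both constructions use the following setting. Let $M$ be a Riemann sphere and $S\subset M$ a finite set, with a coordinate $z=e^{-s+i\theta}$ at each $p\in S$. Let $g_0$ be a conformal metric on $M\setminus S$ with
$$g_0=c_p|z|^{2\alpha_p-2}\big(1+O(|z|^{1/2})\big)|dz|^2,\qquad\alpha_p\ne0,$$
where the error estimate holds for all derivatives in $(s,\theta)$.

Let $\rho>0$ be smooth and equal to $|z|^{\alpha_p}$ near $p$. Then $\hat g=\rho^{-2}g_0$ has asymptotically cylindrical ends. Unless stated otherwise, derivatives are measured with $\hat g$.

Let $H^k_\delta$ consist of the functions $v\in H^k_{\rm loc}$ such that $|z|^{-\delta}v\in H^k(\hat g)$ on each end. Elements of $H^6_\delta$ are $O(|z|^\delta)$ together with four derivatives.

We also fix a finite group of isometries preserving $\rho$, and a character of this group with values $\pm1$. Functions transforming by this character are called *admissible*. All function spaces below consist of admissible functions.

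Let $L=(\Delta-2K)^2$, or $L=\Delta(\Delta+2)$ if $g_0$ is round. Let $\mathcal P$ be the admissible part of the space spanned by
$$\cos\alpha_p\theta,\quad\sin\alpha_p\theta,\quad s\cos\alpha_p\theta,\quad s\sin\alpha_p\theta$$
on those ends where $\alpha_p\in\mathbb Z$, cut off symmetrically away from the ends.

**Lemma 4.1.** *For small $\delta>0$, the operator $\mathcal L=\rho^3L\rho:H^6_\delta\to H^2_\delta$ is Fredholm of index $-\frac12\dim\mathcal P$.*

*Proof.* The operator $\mathcal L$ is elliptic and formally self-adjoint for $\hat g$. On each end it converges exponentially to a translation-invariant operator. Up to a constant factor, that operator multiplies $|z|^\mu e^{ij\theta}$ by
$$\big((\mu+\alpha_p)^2-j^2\big)\big((\mu-\alpha_p)^2-j^2\big).$$
The indicial roots are real. The root $\mu=0$ occurs exactly when $|j|=|\alpha_p|$, and it is then double.

The theory of such operators [LM] gives the following for small $\delta>0$.

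- $\mathcal L$ is Fredholm for the weights $\pm\delta$, and its cokernel for either weight is dual to its kernel for the other.
- $\{v\in H^6_{-\delta}:\mathcal Lv\in H^2_\delta\}=H^6_\delta\oplus\mathcal P$.

These statements pass to admissible functions by averaging over the group.

The first gives $\operatorname{ind}_{-\delta}=-\operatorname{ind}_\delta$. The second, together with the density of $H^2_\delta$ in $H^2_{-\delta}$, shows that $\mathcal L:H^6_\delta\oplus\mathcal P\to H^2_\delta$ has index $\operatorname{ind}_{-\delta}$. Hence $\operatorname{ind}_\delta+\dim\mathcal P=-\operatorname{ind}_\delta$. ∎

We always take $\delta<1/2$.

**Lemma 4.2.** *Let $\Phi(x,\tau,\mathbf v)$ be smooth for $x\in M\setminus S$ and small $\tau,\mathbf v$, where $\tau$ is a finite-dimensional parameter and $\mathbf v$ is a $4$-jet. Suppose that all derivatives of $\Phi$ are bounded uniformly in $x$, and that $\Phi(x,\tau,0)=O(|z|^{1/2})$ with all derivatives in $(x,\tau)$. Then*
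$$(\tau,v)\mapsto\Phi(\cdot,\tau,v,\hat\nabla v,\dots,\hat\nabla^4v)$$
*is a smooth map into $H^2_\delta$, for small $\tau$ and small $v\in H^6_\delta$.*

*Proof.* Write $\Phi=\Phi(x,\tau,0)+\Phi_1(x,\tau,\mathbf v)\mathbf v$. The claim follows from the usual composition estimates, since $H^2(\hat g)$ is a Banach algebra embedded in $C^0$ and $H^2_\delta\subset H^2$ is a module over it. ∎

We apply this lemma through scaling. The expression $\mathcal E(f)$ is a smooth function of the derivatives of $f$ of orders $1$ to $4$, homogeneous of degree $-3$. So $\rho^3\mathcal E(f)$ is the same function of the quantities $\rho^{-1}\hat\nabla^jf$. In our applications these quantities depend smoothly on the jet of $v$, with uniform bounds, and $\rho^{-1}df$ is uniformly injective. The same reasoning applies to $\rho H$, $\rho A$ and $\rho^2\nabla A$.

## 5. Proof of Theorem B

Let $M$ be the unit sphere and $S=\{(\pm1,0,0),(0,\pm1,0)\}$, so that $\alpha_p=1$. Call a function admissible if it is even in each coordinate and odd under the exchange $x_1\leftrightarrow x_2$.

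For a function $u$ on $M$, consider the radial graph $f_u(x)=e^{u(x)}x$. Let $\mathcal G(u)$ be the Euler–Lagrange expression of $u\mapsto W(f_u)$ with respect to the round measure. It equals $\mathcal E(f_u)$ times a nowhere vanishing smooth function of $u$ and its round gradient.

The operator $\mathcal G$ commutes with $O(3)$. Also $\mathcal G(-u)=-\mathcal G(u)$, because $f_{-u}$ is the inversion of $f_u$. So $\mathcal G$ preserves admissibility. It vanishes on constants, and its linearization at $0$ is $\frac12\Delta(\Delta+2)$.

Fix a smooth admissible $\chi$ equal to $1$ near $(\pm1,0,0)$. By Lemma 4.2, the map
$$(t,v)\mapsto\rho^3\mathcal G(t\chi+\rho v),\qquad \mathbb R\times H^6_\delta\to H^2_\delta,$$
is smooth near $0$. Its derivative in $v$ at $0$ is $\frac12\mathcal L$. Admissible functions are invariant under $\theta\mapsto\theta+\pi$ at each puncture. Hence $\mathcal P=0$, and $\mathcal L$ has index $0$.

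Suppose $\mathcal Lv=0$. Then $u=\rho v$ lies in $H^2(S^2)$. Integration by parts, with boundary terms $O(|z|^{2\delta})$, gives
$$\int(\Delta u)^2-2|\nabla u|^2=0 .$$
Expanding in spherical harmonics, we see that $u$ is the restriction of an affine function. Admissibility then forces $u=0$. So $\mathcal L$ is invertible.

The implicit function theorem gives solutions $u_t=t\chi+\rho v_t$ of $\mathcal G=0$ for small $t$, with $v_0=0$. They are smooth off $S$ by elliptic regularity, and $t\mapsto u_t$ is continuous in $C^1\cap H^2(S^2)$. With its induced conformal structure, $f_{u_t}$ is thus an embedded branched Willmore sphere, of multiplicity one at the four points of $S$. Its energy is continuous in $t$.

By Gauss–Bonnet,
$$W(f_{u_t})=4\pi+\int(H^2-K)\,d\mu\ge4\pi,$$
with equality only for a round sphere. A round sphere invariant under the coordinate reflections is centred at the origin. But $u_t$ takes both values $t$ and $-t$ on $S$. So $W(f_{u_t})>4\pi$ for $t\ne0$, and the energies cover an interval $(4\pi,4\pi+\varepsilon_0)$ with $\varepsilon_0<4\pi$.

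These surfaces are not conformally minimal. By Theorem A, none of their four singularities is removable. ∎

## 6. Proof of Theorem C

We start from an explicit minimal surface invariant under a rotation through an irrational multiple of $\pi$. We deform it, as a Willmore surface, until the angle is a rational multiple of $\pi$. The surface then closes up, but it can no longer be minimal. The idea of varying such an angle and closing up at rational values is used for constant mean curvature surfaces in [HHS].

### 6.1. An equivariant minimal surface

Let
$$\Pi(\xi)=\xi^4+16\xi^3-1932\xi^2+414720 .$$
Its values at $17,18,31,32$ are $18501,\ -12960,\ -41755,\ 9216$. By Descartes' rule it has exactly two positive roots, and neither is an integer. Since $\Pi$ is monic,
$$\Pi\text{ has no positive rational root.} \tag{6.1}$$
Let $\xi$ be the root in $(17,18)$, and put
$$\gamma=\sqrt{\xi-2}\in(3,4),\qquad a=\frac{24}{\xi}\in(1,\,1.42),\qquad B=\frac{32}{\xi}-\frac{\xi+10}{60}>1.3 .$$

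For $\zeta=x+iy\in\mathbb C$ let $T=\tan\zeta$, and define
$$h=\frac{T^5}5+\frac{4aT^3}3+6a^2T-\frac{4a^3}T-\frac{a^4}{3T^3},\qquad\text{so that}\quad dh=\frac{(T^2+a)^4}{T^4}\,dT,$$
$$P(T)=\frac{T^3}5+BT-\frac{a^4}{3T^3}+i\gamma\Big(\frac1{20}-\frac B2-\frac{T^2}{20}-\frac{a^4}{6T^2}\Big).$$
Comparing coefficients gives
$$(1+T^2)P'+(2T+i\gamma)P=\frac{(T^2+a)^4}{T^4}. \tag{6.2}$$
The coefficient of $T^{-2}$ uses $a\xi=24$, and the constant term uses $\Pi(\xi)=0$. Thus $F(\zeta)=e^{i\gamma\zeta}(1+T^2)P(T)$ satisfies $dF=e^{i\gamma\zeta}dh$.

Define
$$f_0=(w,x_3)=\big(F(\zeta)-F(\bar\zeta),\ 2\operatorname{Re}h\big)\in\mathbb C\times\mathbb R .$$
Then
$$\partial w=e^{i\gamma\zeta}dh,\qquad\partial\bar w=-e^{-i\gamma\zeta}dh,\qquad\partial x_3=dh . \tag{6.3}$$
So $f_0$ is a branched conformal minimal immersion away from its poles. Its metric and normal are
$$g_0=4\cosh^2(\gamma y)\,|dh|^2,\qquad\nu_0=\big(e^{i\gamma x}\operatorname{sech}\gamma y,\ \tanh\gamma y\big).$$

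**Symmetries.** Let $\Gamma$ be generated by the reflections
$$\sigma_0(\zeta)=\bar\zeta,\qquad\sigma_1(\zeta)=-\bar\zeta,\qquad\sigma_2(\zeta)=\pi-\bar\zeta .$$
For $\gamma'\in\mathbb R$, let $R_0,R_1,R_2$ be the half-turns about the vertical axis and about the horizontal lines $i\mathbb R$ and $ie^{i\pi\gamma'/2}\mathbb R$, respectively.

A map $f$ is *$\gamma'$-equivariant* if $f\circ\sigma_j=R_jf$ for $j=0,1,2$. In that case $\zeta\mapsto\zeta+\pi$ acts as the rotation through $\pi\gamma'$ about the vertical axis. Since $F(-\bar\zeta)=-\overline{F(\zeta)}$, the map $f_0$ is $\gamma$-equivariant, and $\nu_0\circ\sigma_j=-R_j\nu_0$.

A function is admissible if it is odd under every $\sigma_j$. Admissible functions and $g_0$ are $\pi$-periodic, so they descend to the $T$-sphere $M$. We are in the setting of Section 4, with six punctures:

| Puncture | Coordinate $z$ | $\alpha_p$ | Type |
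|---|---|---|---|
| $T=0$ | $\zeta$ | $-3$ | end |
| $T=\infty$ | $\zeta-\pi/2$ | $-5$ | end |
| $T=\pm i$ | $e^{\pm2i\zeta}$ | $1-\gamma/2\in(-1,-\frac12)$ | axial ends |
| $T=\pm i\sqrt a$ | $\zeta-\zeta_*,\ \zeta-\bar\zeta_*$ | $5$ | finite branch points |

Here $\zeta_*=\pi/2+iy_*$ with $\coth y_*=\sqrt a$. By (6.2), $P(-i)\ne0$. So as $y\to+\infty$,
$$w=c\,e^{(\gamma-2)(y+ix)}\big(1+O(|z|)\big)\quad\text{with }c\ne0,\qquad x_3=O(1). \tag{6.4}$$

**Lemma 6.1.** $f_0(\zeta_*)\ne0$.

*Proof.* We have $P(\pm i\sqrt a)=i(\pm\sqrt a\,p_1+\gamma p_2)$, where the bounds on $a$ and $B$ give
$$p_1=B-\frac a5-\frac{a^2}3>0,\qquad p_2=\frac{a+1}{20}+\frac{a^3}6-\frac B2<0 .$$
Hence $|P(i\sqrt a)|<|P(-i\sqrt a)|$. Since $y_*>0$, this gives $|F(\zeta_*)|<|F(\bar\zeta_*)|$. ∎

We also record two residues. For any $\gamma',a'$ and $\xi'=2+\gamma'^2$, the expansion
$$\sin(\gamma'\arctan T)=\gamma'\Big(T-\frac{\xi'}6T^3+\frac{\xi'^2+16\xi'-12}{120}T^5-\dots\Big)$$
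gives
$$\operatorname*{res}_{\zeta=0}\ e^{i\gamma'\zeta}\frac{(T^2+a')^l}{T^4}dT=i\gamma'a'^{\,l-1}\Big(l-\frac{a'\xi'}6\Big), \tag{6.5}$$
$$\operatorname*{res}_{\zeta=\pi/2}\ e^{i\gamma'\zeta}\frac{(T^2+a')^4}{T^4}dT=i\gamma'e^{i\pi\gamma'/2}\Big(\frac{\xi'^2+16\xi'-12}{120}-\frac{2a'\xi'}3+6a'^2\Big). \tag{6.6}$$

### 6.2. Jacobi fields

Let $J=\Delta-2K$ be the Jacobi operator of $f_0$.

**Lemma 6.2.** *Let $u$ be admissible with $Ju=0$. Suppose that, with two derivatives, $u=O(\rho|z|^\delta)$ at the four ends and $u=O(\rho)$ at the two finite branch points. Then $u=0$.*

*Proof.* We use the correspondence between Jacobi fields and minimal surfaces with the same Gauss map; see [MoR].

The map $\nu_0$ pulls the round metric back to $\Lambda|d\zeta|^2$, where $\Lambda=\gamma^2\operatorname{sech}^2\gamma y$. The equation $Ju=0$ reads $u_{\zeta\bar\zeta}=-\frac12\Lambda u$. Set
$$X_u=u\nu_0+\frac2\Lambda\big(u_\zeta\,\partial_{\bar\zeta}\nu_0+u_{\bar\zeta}\,\partial_\zeta\nu_0\big),\qquad q_u=u_{\zeta\zeta}-\frac{\Lambda_\zeta}{\Lambda}u_\zeta .$$
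Differentiation shows that $q_u$ is holomorphic and that $\partial_\zeta X_u=\frac2\Lambda q_u\,\partial_{\bar\zeta}\nu_0$. For $u_0=f_0\cdot\nu_0$ we have $X_{u_0}=f_0$ and
$$q_{u_0}=-i\gamma h_\zeta=-i\gamma(1+T^2)(T^2+a)^4T^{-4}.$$
Therefore $\partial X_u=R\,\partial f_0$, where $R=q_u/q_{u_0}$.

The growth bounds show that $q_u$ has poles of order at most $4$ at $T=0$ and at most $6$ at $T=\infty$. They also show that it vanishes to order at least $3$ at $T=\pm i\sqrt a$.

At $T=\pm i$ we have $q_u=O(|z|^{1-\gamma/2})$, so these singularities are removable. The function $u$ is odd and periodic in $x$, so it has mean zero in $x$. Since $\Lambda$ is independent of $x$, so does $q_u$. Hence $q_u$ vanishes at $T=\pm i$.

Thus $R$ is a rational function of $T$ whose only possible poles are simple ones at $\pm i\sqrt a$. By symmetry it is even, and real for real $T$. So
$$R=c_1+\frac{c_2}{T^2+a},\qquad c_1,c_2\in\mathbb R .$$
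By (6.3), and (6.5) with $l=3$ and $\gamma'=\pm\gamma$, the horizontal period of $X_u-c_1f_0$ around $\zeta=0$ is $4\pi\gamma a^2c_2$. Since $X_u$ is single-valued there, $c_2=0$.

So $X_u-c_1f_0$ is constant. It is also $\gamma$-equivariant, hence zero. Finally $X_u\to0$ at $\zeta_*$, so $c_1=0$ by Lemma 6.1. Thus $u=X_u\cdot\nu_0=0$. ∎

### 6.3. Changing the angle

Choose a smooth odd function $\chi:\mathbb R\to\mathbb R$ that is locally constant near $\frac\pi2\mathbb Z$ and satisfies $\chi(x+\pi)=\chi(x)+\pi$. Let $\mathsf V_\varepsilon(\zeta)$ be the rotation through $\varepsilon\chi(x)$ about the vertical axis.

Choose a $\Gamma$-invariant cut-off function $\eta$, supported in small discs about the finite branch points and equal to $1$ near them. On the disc about a branch point with image $b$, let $\mathsf S_t(\zeta)$ be the rotation through $t\eta(\zeta)$ about the line $\mathbb Rb$, oriented by $b$. Elsewhere let $\mathsf S_t=I$.

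For small $\varepsilon,t\in\mathbb R$ and small $v\in H^6_\delta$, put
$$f_{\varepsilon,t,v}=\mathsf V_\varepsilon\mathsf S_t\,(f_0+\rho v\nu_0),\qquad\mathcal F(\varepsilon,t,v)=\rho^3\mathcal E(f_{\varepsilon,t,v}).$$
The map $f_{\varepsilon,t,v}$ is a $(\gamma+\varepsilon)$-equivariant immersion off the punctures. Hence $\mathcal F$ is admissible.

For $v=0$ this map is a rigid motion of $f_0$ near every non-axial puncture. Near the axial ends, (6.4) shows that it differs from an immersion into the horizontal plane by $O(\rho|z|^{1/2})$, with all derivatives. So Lemma 4.2 applies, and $\mathcal F:\mathbb R^2\times H^6_\delta\to H^2_\delta$ is smooth near $0$.

At a minimal surface, a variation with normal part $u$ changes $H$ by $\frac12Ju$ and $\mathcal E$ by $\frac12J^2u$. So the derivative of $\mathcal F$ in $(t,v)$ at $0$ is
$$(t,v)\mapsto\tfrac12\rho^3J^2(\rho v+t\psi),\qquad\psi=\eta\,\Big(\frac b{|b|}\times f_0\Big)\cdot\nu_0 . \tag{6.7}$$
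Near a finite branch point, $J\psi=0$ and $\psi=O(\rho)$. The line $\mathbb Rb$ lies in the limiting tangent plane there, so $\psi/\rho$ does not tend to zero.

**The map (6.7) has index zero.** We count $\mathcal P$.

- At $T=0,\infty$, admissible functions contain only even Fourier modes, while $\alpha_p$ is odd.
- At the axial ends, $\alpha_p\notin\mathbb Z$.
- The two finite branch points are exchanged by $\sigma_0$. At $\zeta_*$, oddness under $\sigma_2$ leaves $\cos5\theta$ and $s\cos5\theta$.

So $\dim\mathcal P=2$ and $\mathcal L$ has index $-1$. The parameter $t$ raises the index to $0$.

**The map (6.7) is injective.** Suppose $J^2u=0$ with $u=\rho v+t\psi$. Near each puncture, $u=O(\rho)$ and $Ju=O(\rho^{-1}|z|^\delta)$, with first derivatives. In Green's formula for $u$ and $Ju$, the boundary terms are therefore $O(|z|^\delta)$. This gives $\int_M(Ju)^2d\mu_{g_0}=0$. By Lemma 6.2, $u=0$. Since $\psi/\rho\notin H^6_\delta$, it follows that $t=0$ and $v=0$.

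The implicit function theorem now gives a smooth curve $(t(\varepsilon),v(\varepsilon))$ through $0$ on which $\mathcal F=0$. By elliptic regularity, $f^\varepsilon=f_{\varepsilon,t(\varepsilon),v(\varepsilon)}$ is a smooth Willmore immersion off the punctures. Its metric is uniformly equivalent to $g_0$, and in that induced metric
$$\rho|A|+\rho^2|\nabla A|=O(|z|^\delta)\quad\text{at every puncture.} \tag{6.8}$$
By Lemma 4.2, $\rho H\in H^2_\delta$ depends smoothly on $\varepsilon$, and it vanishes at $\varepsilon=0$. Hence
$$\int_MH^2d\mu\le C\varepsilon^2 . \tag{6.9}$$

### 6.4. Closing up

For large $k$, put $n=\lceil\gamma k/2\rceil$ and $\varepsilon=2n/k-\gamma$. Then $k<n<2k$ and $|\varepsilon|\le2/k$.

The map $f=f^\varepsilon$ has period $k\pi$. It therefore descends to the sphere $\Sigma_k=(\mathbb C/k\pi\mathbb Z)\cup\{\pm i\infty\}$ with $4k+2$ punctures. These consist of:

- $k$ ends of multiplicity $3$;
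- $k$ ends of multiplicity $5$;
- two axial ends, of multiplicity $k(\gamma+\varepsilon-2)/2=n-k$ by (6.4);
- $2k$ finite branch points of multiplicity $5$.

The ends are complete, and the total curvature is finite by (6.8). We give $\Sigma_k$ the conformal structure induced by $f$. It extends across the punctures because the metric is uniformly equivalent to $g_0$.

Each end is fixed by two reflections of $\Gamma$. They act on $\mathbb R^3$ as half-turns about distinct lines through $0$; at the axial ends this uses $n/k\notin\mathbb Z$. Therefore:
$$\text{no non-zero vector is invariant under the stabilizer of an end.} \tag{6.10}$$

**Lemma 6.3.** *The immersion $f$ is not minimal.*

*Proof.* Suppose $f=(w,x_3)$ is minimal. Then $\partial f$ is meromorphic on $\Sigma_k$. It has a pole of order $m+1$ at an end of multiplicity $m$, and a zero of order $4$ at each finite branch point. By (6.10) every flux vanishes, so $\partial f$ has no residues.

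Choose a conformal coordinate $Z$ on $\Sigma_k$ with the axial ends at $0,\infty$ and with $Z=1$ at $\zeta=0$. The translation by $\pi$ multiplies $Z$ by a primitive $k$-th root of unity. The involution $\zeta\mapsto-\zeta$ becomes $Z\mapsto1/Z$.

Write $Z=e^{2i\zeta'/k}$. Then $T'=\tan\zeta'$ is a coordinate on $\Sigma_k/\mathbb Z_k$, and the involution is $T'\mapsto-T'$. So the triple ends lie over $T'=0$, the other non-axial ends lie over $T'=\infty$, and the finite branch points lie over $T'^2=-a'$ for some $a'\in\mathbb C\setminus\{0\}$.

The form $\partial x_3\not\equiv0$ is $\mathbb Z_k$-invariant. At the axial ends it has no residue, and its pole order is at most $n-k+1\le k$. So it descends to a form that is holomorphic at $T'=\pm i$. The descended form has poles of order at most $4$ and $6$, and two zeros of order at least $4$. Since its divisor has degree $-2$,
$$\partial x_3=c\,(T'^2+a')^4\,T'^{-4}\,dT',\qquad c\neq0 .$$

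On $0<|Z|<\infty$, the forms $\partial w$ and $\partial\bar w$ have order at least that of $\partial x_3$ at every point. Their product is $-(\partial x_3)^2$. So $\partial w/\partial x_3$ has no zeros or poles there, and it is a constant multiple of
$$Z^j=e^{i\gamma'\zeta'},\qquad\gamma'=2j/k\in\mathbb Q .$$
We have $j\ne0$, since otherwise $\partial f$ would have no pole at the axial ends.

Now apply (6.5), with $l=4$, and (6.6) to $\partial w$. The vanishing of the first residue gives $a'\xi'=24$, where $\xi'=2+\gamma'^2$. The vanishing of the second then gives $\Pi(\xi')=0$. This contradicts (6.1). ∎

Let $f_k$ be the inversion of $f$ about a point off the surface. It is a branched Willmore sphere with $4k+2$ branch points. By (F3),
$$W(f_k)=4\pi(2n+6k)+\int_{\Sigma_k}H_f^2\,d\mu_f .$$
By Lemma 6.3 and (6.9),
$$0<\int_{\Sigma_k}H_f^2\,d\mu_f\le Ck\varepsilon^2\le\frac{4C}{k}.$$
This proves statement (2) of Theorem C.

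### 6.5. All residues vanish

By Möbius equivariance, it suffices to treat $f$. At a finite branch point, first translate its image to the origin. Near the puncture under consideration we then have $|f|=O(\rho)$, and the circles $|z|=\text{const}$ have length $O(\rho)$.

By (2.1) and (6.8), the components along $\mathbb Re_0$, $\mathbb R^3$ and $\mathbb Re_\infty$ satisfy
$$Y=\big(O(\rho^{-1}),O(1),O(\rho)\big),\qquad\rho\,\partial_nY=\big(o(\rho^{-1}),o(1),o(\rho)\big).$$
We let the loop shrink to the puncture.

At an end, $\rho\to\infty$. So every component of the residue vanishes except possibly one of the form $V\wedge e_\infty$ with $V\in\mathbb R^3$. The vector $V$ is invariant under the stabilizer of the end, so $V=0$ by (6.10).

At a finite branch point, $\rho\to0$, and the residue has the form $e_0\wedge V$. Let $b$ be the image of the point. Undoing the translation gives
$$\operatorname{Res}_pf=\big(e_0+b+\tfrac12|b|^2e_\infty\big)\wedge\big(V+(b\cdot V)e_\infty\big).$$
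We have $|b|=|f_0(\zeta_*)|\ne0$ by Lemma 6.1. The vector $V$ is invariant under the half-turn about $\mathbb Rb$, so it is parallel to $b$.

The coefficient of $e_0\wedge e_\infty$ in this residue is $b\cdot V$. It is the same at all $2k$ finite branch points, because they form one $\Gamma$-orbit and $\Gamma$ acts by rotations fixing the origin. The residues sum to zero, and those at the ends vanish. Hence $2k\,b\cdot V=0$, and so $V=0$. This proves statement (1).

Finally, $W(f_k)\notin4\pi\mathbb N$, so $f_k$ is not conformally minimal. By (F2), its quartic is not identically zero. A non-zero quartic differential on the sphere has poles. ∎

**Remark.** The surfaces of §6.4 have finite branch points. Our results therefore leave open whether every complete, smoothly immersed Willmore surface of genus zero and finite total curvature is conformally minimal. That is the case relevant to singularities of the Willmore flow.
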